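\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}

\title{Monochromatic tilings of $r$-edge-coloured tournaments\\ by sparse acyclic digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_1,F_2,\dots$ be digraphs of bounded maximum degree, where $F_n$ has $n$ vertices. For undirected graphs, Corsten and Mendon\c{c}a proved that every $r$-edge-coloured complete graph can be partitioned into boundedly many monochromatic members of such a sequence. The same statement for tournaments already fails for directed paths. We show that it holds, in every digraph of bounded independence number, whenever the $F_n$ are acyclic and their directed paths have bounded length. For nested sequences of connected digraphs and $r\ge2$, this condition is also necessary. For antidirected cycles in tournaments, we show that $O(r^2)$ cycles suffice.
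\end{abstract}

\section{Introduction}

A graph or digraph is \emph{$r$-edge-coloured} if each of its edges has been given one of the colours $1,\dots,r$. A subgraph is \emph{monochromatic} if it uses at most one colour. A \emph{sequence} is a family $\F=(F_1,F_2,\dots)$ of graphs or digraphs in which $F_n$ has $n$ vertices. A \emph{monochromatic $\F$-tiling} is a collection of monochromatic copies of members of $\F$ whose vertex sets partition the vertex set of the host. Its \emph{size} is the number of copies.

The first sequence to be studied was that of cycles, where single vertices and edges count as cycles. Bessy and Thomass\'e~\cite{BT} confirmed Lehel's conjecture that two cycles suffice in every $2$-edge-coloured complete graph. For $r$ colours, Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP} gave the bound $O(r^2\log r)$, which does not depend on the order of the graph. Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} lowered it to $O(r\log r)$ for large complete graphs, and Li and Wang~\cite{LW} recently obtained a lower bound of order $r\log\log r$.

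Grinshpun and S\'ark\"ozy~\cite{GS} considered arbitrary sequences of graphs of maximum degree at most $\Delta$. They proved a bound depending only on $\Delta$ for two colours. Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS} dealt with powers of cycles for any number of colours. Corsten and Mendon\c{c}a~\cite{CM} then treated all bounded-degree sequences, with the bound $\exp(\exp(r^{O(r\Delta^3)}))$. For bipartite sequences, Gir\~ao and Janzer~\cite{GJ} obtained $\exp(O_r(\Delta))$.

For digraphs, bounded partitions are classical when there is only one colour. By the theorem of Gallai and Milgram~\cite{GM}, a digraph with independence number $\alpha$ can be partitioned into at most $\alpha$ directed paths. Gir\~ao, Kor\'andi and Scott~\cite{GKS} showed that every tournament can be partitioned into $2^{O(k)}$ $k$th powers of directed paths. Neither result survives a second colour, since there are $r$-edge-coloured tournaments on $n$ vertices whose monochromatic directed paths have at most $\lceil n^{1/r}\rceil$ vertices~\cite{Chv}.

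The \emph{height} of an acyclic digraph is the largest number of vertices on a directed path in it. A digraph containing a directed cycle has infinite height. This parameter is known to matter when one looks for a single monochromatic copy. Buci\'c, Letzter and Sudakov~\cite{BLS} proved that every $r$-edge-coloured tournament on $C_rh^{r-1}n$ vertices contains a monochromatic copy of each $n$-vertex oriented path of height $h$. Fox, He and Wigderson~\cite{FHW} showed that bounded-degree acyclic digraphs can have superlinear oriented Ramsey numbers even for one colour, but that in this case bounded height guarantees a linear bound.

In this paper we study the oriented form of the problem of Grinshpun and S\'ark\"ozy: which bounded-degree sequences of digraphs give tilings of bounded size in all $r$-edge-coloured tournaments? We have not seen this question stated in print, and we know of no earlier bound for $r\ge2$, even for antidirected paths. We show that bounded height is enough. Write $\D(\Delta,h)$ for the class of digraphs of height at most $h$ in which every vertex is incident with at most $\Delta$ edges.

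\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that the following holds for all $r,\Delta,h,\alpha\in\mathbb N$. Let $\F$ be a sequence of digraphs from $\D(\Delta,h)$. Then every $r$-edge-coloured digraph with independence number at most $\alpha$ has a monochromatic $\F$-tiling of size at most
\[
\exp\left((2r)^{cr\Delta h(h+\alpha)}\right).
\]
\end{theorem}

Every graph of maximum degree $\Delta$ has an orientation of height at most $\Delta+1$. Hence Theorem~\ref{thm:main} contains the theorem of Corsten and Mendon\c{c}a, with a bound smaller than theirs by one exponential.

Let $\tau_r(\F)$ be the least $t$ such that every $r$-edge-coloured tournament has a monochromatic $\F$-tiling of size at most $t$, and let $\tau_r(\F)=\infty$ if there is no such $t$. Call $\F$ \emph{nested} if each $F_n$ is a subgraph of $F_{n+1}$, and call a digraph \emph{connected} if its underlying graph is connected. For nested sequences of connected digraphs, such as the initial segments of any orientation of the one-way infinite path, we obtain a complete answer.

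\begin{theorem}\label{thm:iff}
Let $r\ge2$ and let $\F$ be a nested sequence of connected digraphs of bounded maximum degree. Then $\tau_r(\F)$ is finite if and only if the members of $\F$ have bounded height.
\end{theorem}

We do not believe that the bound in Theorem~\ref{thm:main} is close to optimal. In the simplest case we prove a polynomial bound. An oriented cycle is \emph{antidirected} if each of its vertices is a source or a sink. We also count single vertices and edges as antidirected cycles.

\begin{theorem}\label{thm:anti}
Every $r$-edge-coloured tournament can be partitioned into $O(r^2)$ monochromatic antidirected cycles.
\end{theorem}

Our proofs use the absorption method of Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP}. For Theorem~\ref{thm:main} we build absorbers in successive leftover sets and use Ramsey's theorem to show that this process stops. This scheme comes from~\cite{BCFPS} and was also used in~\cite{CM}. The orientation causes two difficulties. First, a vertex of $F_n$ cannot be moved freely between the classes of a regular cylinder, so the balancing arguments for graphs do not apply directly. We avoid balancing by inserting one of Montgomery's robustly matchable graphs~\cite{Mont} into $F_n$ itself. Exchanging the vertices of an independent set of $F_n$ in order to absorb is also the basis of~\cite{GJ}. Second, a leftover vertex may have only outgoing or only incoming edges. We therefore always use it as a source or as a sink, and bounded height ensures that there are enough of these.

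The paper is organised as follows. In Section~\ref{sec:main} we derive Theorem~\ref{thm:main} from three lemmas. Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:reg} develops the regularity tools. The three lemmas are proved in Sections~\ref{sec:cover} and~\ref{sec:flex}. We prove Theorem~\ref{thm:anti} in Section~\ref{sec:anti}. Section~\ref{sec:conc} contains the construction needed for Theorem~\ref{thm:iff} and some open problems.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By increasing $c$, we may assume that $\Delta,h\ge2$. Until the end of Section~\ref{sec:flex}, we fix a sequence $\F$ from $\D(\Delta,h)$ and an $r$-edge-coloured digraph $D$ with independence number at most $\alpha$. We delete one edge from each pair of opposite edges of $D$, which does not change the independence number. A \emph{tile} is a monochromatic copy of a member of $\F$ in $D$. In particular, every vertex is a tile. Set
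\begin{gather*}
L=(2r+1)^{(2r+1)(h+\alpha)},\qquad \delta=\frac1{2rL^{h+1}},\qquad d=\frac\delta4,\qquad \eps=\frac{d^{100\Delta+1}}{100\Delta+3},\\
M=4^{\lceil h^2/\eps^5\rceil},\qquad \eta=\frac{\eps d}{M},\qquad \lambda=\left\lceil\frac{2L}{\eta}\right\rceil,\qquad K=\Delta^{h+2}.
\end{gather*}

Our first lemma is a linear Ramsey bound. The factor $100$ in it is needed in Section~\ref{sec:flex}.

\begin{lemma}\label{lem:ramsey}
Let $J\in\D(100\Delta,h)$ have $n$ vertices. Then every set of at least $\lambda n$ vertices of $D$ contains a monochromatic copy of $J$.
\end{lemma}

Repeated use of this lemma covers most of any given set.

\begin{proposition}\label{prop:greedy}
Let $W\subseteq V(D)$ and $0<\rho<1$. Then $W$ contains at most $2\lambda\ln(1/\rho)+\lambda+1$ disjoint tiles which cover all but at most $\rho|W|$ of its vertices.
\end{proposition}

\begin{proof}
While the number $w$ of uncovered vertices is at least $\lambda$, Lemma~\ref{lem:ramsey} gives a tile on $\lfloor w/\lambda\rfloor\ge w/(2\lambda)$ of them. After at most $2\lambda\ln(1/\rho)+1$ steps, we have $w\le\rho|W|$ or $w<\lambda$. In the second case, take the remaining vertices as tiles.
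\end{proof}

The second lemma provides a set $A$ that can still be tiled after many of its vertices have been used elsewhere. Let $m_0$ be the absolute constant from Lemma~\ref{lem:template} below, and put $N_0=4h\lambda(m_0+\lambda)$.

\begin{lemma}\label{lem:flex}
Let $W\subseteq V(D)$ with $|W|\ge N_0$. Then there are sets $X\subseteq A\subseteq W$ with $|X|\ge|W|/(4h\lambda)$ such that, for every $X'\subseteq X$ with $|X'|\le|X|/2$, the set $A\setminus X'$ can be partitioned into at most $2\lambda+1$ tiles.
\end{lemma}

We now describe the vertices that such sets can absorb. Let $\Theta=\{1,\dots,r\}\times\{+,-\}$. An ordered pair $(u,v)$ of distinct vertices has \emph{type} $(i,+)$ if $uv$ is an edge of colour $i$, type $(i,-)$ if $vu$ is an edge of colour $i$, and type $0$ if $u$ and $v$ are non-adjacent. For $\theta\in\Theta$, a \emph{$\theta$-clique} is a tuple $(v_0,\dots,v_k)$ in which $(v_i,v_j)$ has type $\theta$ whenever $i<j$.

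Let $Y_1,\dots,Y_h$ be disjoint non-empty vertex sets and let $z$ be a vertex outside them. The \emph{$\theta$-link} of $z$ is the set of all $(y_1,\dots,y_h)\in Y_1\times\dots\times Y_h$ for which $(z,y_1,\dots,y_h)$ is a $\theta$-clique. If it has size at least $\delta|Y_1|\cdots|Y_h|$, we say that $z$ is \emph{$\theta$-attached to $(Y_1,\dots,Y_h)$}. We say that $z$ is \emph{attached} to a family of disjoint sets if this holds for some $\theta\in\Theta$ and some distinct members $Y_1,\dots,Y_h$ of the family.

\begin{proposition}\label{prop:attached}
Let $X_1,\dots,X_L\subseteq V(D)$ be disjoint and non-empty. Then, for some $j$, a vertex of $X_j$ is attached to $\{X_1,\dots,X_{j-1}\}$.
\end{proposition}

\begin{proof}
Choose $x_i\in X_i$ uniformly and independently. For $i>j$, colour the pair $\{i,j\}$ with the type of $(x_i,x_j)$. There are $2r+1$ colours, so by Ramsey's theorem and the choice of $L$, some set of $h+\alpha$ indices is monochromatic. Its colour is not $0$, as $h+\alpha>\alpha$. Hence there are $\theta\in\Theta$ and $i_0>\dots>i_h$ such that $(x_{i_0},\dots,x_{i_h})$ is a $\theta$-clique. There are at most $2rL^{h+1}=1/\delta$ choices of $(\theta,i_0,\dots,i_h)$, so one fixed choice works with probability at least $\delta$. Averaging over $x_{i_0}$, we find a vertex of $X_{i_0}$ that is $\theta$-attached to $(X_{i_1},\dots,X_{i_h})$.
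\end{proof}

The third lemma covers attached vertices.

\begin{lemma}\label{lem:cover}
Let $\theta\in\Theta$ and let $Z$ be a set of vertices, each of which is $\theta$-attached to $(Y_1,\dots,Y_h)$. Let $Q\subseteq V(D)$ satisfy $|Q\cap Y_i|+K|Z|\le\eta|Y_i|$ for all $1\le i\le h$. Then $Z$ can be covered by at most $M$ disjoint tiles, with $K|Z|$ vertices in total, whose vertices outside $Z$ lie in $(Y_1\cup\dots\cup Y_h)\setminus Q$.
\end{lemma}

Assuming Lemmas~\ref{lem:ramsey}, \ref{lem:flex} and~\ref{lem:cover}, we can prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: Reserving the absorbers.}
Let $W_1=V(D)$ and suppose that $W_j$ has been defined. If $|W_j|<N_0$, then take its vertices as tiles and stop. Otherwise, let $X_j\subseteq A_j\subseteq W_j$ be given by Lemma~\ref{lem:flex}. Apply Proposition~\ref{prop:greedy} to $W_j\setminus A_j$ with $\rho=\eta/(4h\lambda K)$. The set $R_j\subseteq W_j\setminus A_j$ of vertices left uncovered satisfies
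\begin{equation}\label{eq:R}
K|R_j|\le\frac{\eta|W_j|}{4h\lambda}\le\eta|X_j|.
\end{equation}
Let $Z_j$ consist of the vertices of $R_j$ that are attached to $\{X_1,\dots,X_j\}$, and put $W_{j+1}=R_j\setminus Z_j$.

The sets $X_j$ are disjoint and non-empty. Since $X_j\subseteq W_j$, no vertex of $X_j$ is attached to $\{X_1,\dots,X_{j-1}\}$. By Proposition~\ref{prop:attached}, the process stops after defining $X_1,\dots,X_s$ for some $s<L$. The vertices not yet covered are exactly those in the disjoint sets $A_1,\dots,A_s,Z_1,\dots,Z_s$.

\smallskip
\noindent\textbf{Step 2: Covering the sets $Z_j$.}
For each $z\in Z_j$, fix a \emph{label} $(\theta,i_1,\dots,i_h)$ with $i_1,\dots,i_h\le j$ such that $z$ is $\theta$-attached to $(X_{i_1},\dots,X_{i_h})$. There are at most $2rL^h$ labels. Consider them one at a time. For each label, apply Lemma~\ref{lem:cover} to the set $Z$ of vertices with this label, where $Q$ is the set of vertices already used in this step.

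To see that the lemma applies, fix an index $i$. Every vertex whose label involves $i$ lies in $Z_i\cup\dots\cup Z_s\subseteq R_i$, and only the tiles built for these labels can meet $X_i$. So whenever the current label involves $i$, we have
\[
|Q\cap X_i|+K|Z|\le K|R_i|\le\eta|X_i|
\]
by~\eqref{eq:R}. Thus we cover $Z_1\cup\dots\cup Z_s$ with at most $2rL^hM$ disjoint tiles. Their other vertices lie in $X_1\cup\dots\cup X_s$, and they use a set $X_i'$ of at most $\eta|X_i|\le|X_i|/2$ vertices from each $X_i$.

\smallskip
\noindent\textbf{Step 3: Tiling the absorbers.}
By Lemma~\ref{lem:flex}, each $A_i\setminus X_i'$ can be partitioned into at most $2\lambda+1$ tiles. This completes a monochromatic $\F$-tiling of $D$ of size at most
\[
L\bigl(2\lambda\ln(4h\lambda K/\eta)+3\lambda+2\bigr)+2rL^hM+N_0.
\]
Since $1/d\ge2^{h+2}$, we have $K\le2^{\Delta(h+2)}\le1/\eps$. Hence each of $h$, $K$, $2rL^h$ and $1/d$ is at most $1/\eps\le M$. It follows that $1/\eta\le M^3$ and $\lambda\le3M^4$, so the size of the tiling is $M^{O(1)}$. Finally,
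\[
\ln\ln M=O\bigl(\ln(1/\eps)\bigr)=O\bigl(r\Delta h(h+\alpha)\ln(2r)\bigr),
\]
where all implied constants are absolute. This gives the stated bound.
\end{proof}

\section{Notation}\label{sec:notation}

We write $[h]=\{1,\dots,h\}$, and $v(J)$ for the number of vertices of $J$. A \emph{levelling} of a digraph $J$ is a map $\ell\colon V(J)\to[h]$ with $\ell(u)<\ell(v)$ for every edge $uv$. A digraph has a levelling if and only if its height is at most $h$. Indeed, in that case we may let $\ell(v)$ be the largest number of vertices on a directed path ending at $v$.

For $\theta\in\Theta$, a \emph{$\theta$-embedding} of $J$ is an injection $\psi\colon V(J)\to V(D)$ such that $(\psi(u),\psi(v))$ has type $\theta$ for every edge $uv$ of $J$. Let $J^\theta=J$ if $\theta=(i,+)$, and let $J^\theta$ be obtained by reversing all edges of $J$ if $\theta=(i,-)$. Then $J^\theta$ has the same height and maximum degree as $J$, and a $\theta$-embedding of $J^\theta$ gives a monochromatic copy of $J$.

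Let $G$ be a graph and let $U,U'$ be disjoint non-empty vertex sets. Their \emph{density} is $d_G(U,U')=e_G(U,U')/(|U||U'|)$. The pair $(U,U')$ is \emph{$\eps$-regular} if $|d_G(S,S')-d_G(U,U')|\le\eps$ for all $S\subseteq U$ and $S'\subseteq U'$ with $|S|\ge\eps|U|$ and $|S'|\ge\eps|U'|$.

\section{Cylinder regularity}\label{sec:reg}

Throughout this section, $\theta\in\Theta$ and $Y_1,\dots,Y_h\subseteq V(D)$ are disjoint and non-empty. Their sizes may be very different. Let $\mu$ be the uniform probability measure on $Y_1\times\dots\times Y_h$. Let $G$ be the graph in which $y\in Y_i$ and $y'\in Y_j$, for $i<j$, are adjacent exactly when $(y,y')$ has type $\theta$.

A \emph{cylinder} is a product $B=U_1\times\dots\times U_h$ of non-empty sets $U_i\subseteq Y_i$. It is \emph{regular} if all pairs $(U_i,U_j)$ are $\eps$-regular in $G$. The next lemma is due to Duke, Lefmann and R\"odl~\cite{DLR}. We include the short proof to make clear that the sizes of the $Y_i$ play no role.

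\begin{lemma}\label{lem:DLR}
The set $Y_1\times\dots\times Y_h$ can be partitioned into at most $M$ cylinders so that the irregular ones have total measure at most $\eps$.
\end{lemma}

\begin{proof}
For a partition $\mathcal P$ into cylinders, let
\[
q(\mathcal P)=\sum_{B=U_1\times\dots\times U_h\in\mathcal P}\mu(B)\sum_{i<j}d_G(U_i,U_j)^2,
\]
so that $0\le q(\mathcal P)\le h^2$. Here $d_G(U_i,U_j)$ is the conditional probability, given $B$, that the $i$th and $j$th coordinates are adjacent. By convexity, the contribution of each pair $i<j$ cannot decrease when a cylinder is subdivided.

Suppose that $B$ is irregular, as witnessed by $S\subseteq U_i$ and $S'\subseteq U_j$. Split $B$ into at most four cylinders along $S$ and $S'$. The contribution of the pair $i,j$ increases by $\mu(B)$ times the variance of the new densities, and hence by at least $\eps^4\mu(B)$.

Start with the trivial partition. As long as the irregular cylinders have total measure more than $\eps$, split all of them. Each round increases $q$ by at least $\eps^5$ and multiplies the number of cylinders by at most $4$. There are at most $h^2/\eps^5$ rounds, so the lemma follows.
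\end{proof}

Call a cylinder $U_1\times\dots\times U_h$ \emph{good} if it is regular, $d_G(U_i,U_j)\ge2d$ for all $i<j$, and $|U_i|\ge d|Y_i|/M$ for all $i$. A single small family of good cylinders serves all attached vertices at once.

\begin{lemma}\label{lem:good}
There is a family $\mathcal B$ of at most $M$ good cylinders with the following property. For every vertex $z$ that is $\theta$-attached to $(Y_1,\dots,Y_h)$, there is $U_1\times\dots\times U_h\in\mathcal B$ such that, for each $i\in[h]$, the pair $(z,y)$ has type $\theta$ for at least $2d|U_i|$ vertices $y\in U_i$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ consist of the good cylinders in the partition from Lemma~\ref{lem:DLR}. Let $\mathcal K$ be the $\theta$-link of $z$, so $\mu(\mathcal K)\ge4d$. The cylinders that are irregular or have measure less than $d/M$ have total measure at most $\eps+d\le2d$. The others therefore contain a part of $\mathcal K$ of measure at least $2d$, and one of them, say $B=U_1\times\dots\times U_h$, satisfies $\mu(\mathcal K\cap B)\ge2d\mu(B)$.

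If $(y_1,\dots,y_h)\in\mathcal K$, then the $y_i$ are pairwise adjacent in $G$ and each $(z,y_i)$ has type $\theta$. This gives both $d_G(U_i,U_j)\ge2d$ and the required property of $z$. Moreover, $|U_i|/|Y_i|\ge\mu(B)\ge d/M$. Hence $B\in\mathcal B$.
\end{proof}

We embed into good cylinders by the greedy argument of Chv\'atal, R\"odl, Szemer\'edi and Trotter~\cite{CRST}, with prescribed target sets.

\begin{lemma}\label{lem:embed}
Let $U_1\times\dots\times U_h$ be a good cylinder and let $J\in\D(100\Delta,h)$ have a levelling $\ell$. Let $Q\subseteq V(D)$ and suppose that $v(J)\le\eta|Y_i|$ and $|Q\cap Y_i|\le\eta|Y_i|$ for all $i\in[h]$. For each $v\in V(J)$, let $T_v\subseteq U_{\ell(v)}$ satisfy $|T_v|\ge d|U_{\ell(v)}|$. Then $J$ has a $\theta$-embedding $\psi$ with $\psi(v)\in T_v\setminus Q$ for all $v\in V(J)$.
\end{lemma}

\begin{proof}
Note that $\eta|Y_i|\le\eps|U_i|$ for all $i$. We embed the underlying graph of $J$ into $G$ one vertex at a time. For a vertex $w$ that is not yet embedded, let $C_w$ be the set of vertices of $T_w$ adjacent in $G$ to the images of all embedded neighbours of $w$. We maintain $|C_w|\ge d^{k+1}|U_{\ell(w)}|$, where $k$ is the number of these neighbours. In particular,
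\begin{equation}\label{eq:cand}
|C_w|\ge d^{100\Delta+1}|U_{\ell(w)}|=(100\Delta+3)\eps|U_{\ell(w)}|.
\end{equation}

Let $v$ be the next vertex, put $i=\ell(v)$, and let $w$ be a neighbour of $v$ that is not yet embedded. The pair $(U_i,U_{\ell(w)})$ is $\eps$-regular with density at least $2d\ge d+\eps$. So, by~\eqref{eq:cand}, fewer than $\eps|U_i|$ vertices of $U_i$ have fewer than $d|C_w|$ neighbours in $C_w$. Exclude these vertices for each such $w$, together with $Q$ and the vertices already used. This excludes at most $(100\Delta+2)\eps|U_i|$ vertices of $U_i$. By~\eqref{eq:cand}, some vertex of $C_v$ remains, and we take it as $\psi(v)$.

Every edge $uv$ of $J$ satisfies $\ell(u)<\ell(v)$. By the definition of $G$, the resulting map is a $\theta$-embedding.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:ramsey} and~\ref{lem:cover}}\label{sec:cover}

\begin{proof}[Proof of Lemma~\ref{lem:ramsey}]
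Let $W\subseteq V(D)$ with $|W|\ge\lambda n$. Choose $L$ disjoint subsets of $W$, each of size $\lfloor|W|/L\rfloor\ge|W|/(2L)\ge n/\eta$. By Proposition~\ref{prop:attached}, there is a vertex that is $\theta$-attached to $(Y_1,\dots,Y_h)$, for some $\theta\in\Theta$ and some $Y_1,\dots,Y_h$ among these sets. Lemma~\ref{lem:good} then shows that a good cylinder $U_1\times\dots\times U_h$ exists. Apply Lemma~\ref{lem:embed} to $J^\theta$ and any levelling $\ell$ of it, with $Q=\emptyset$ and $T_v=U_{\ell(v)}$. This gives a monochromatic copy of $J$ in $W$.
\end{proof}

To cover attached vertices, we need many sources that are far apart.

\begin{proposition}\label{prop:sources}
Every $J\in\D(\Delta,h)$ with $Kt$ vertices has $t$ sources whose neighbourhoods are pairwise disjoint.
\end{proposition}

\begin{proof}
As $J$ is acyclic, each vertex can be reached from a source by a directed path, and this path has at most $h$ vertices. At most $1+\Delta+\dots+\Delta^{h-1}\le\Delta^h$ vertices can be reached from any one source. So there are at least $Kt/\Delta^h=\Delta^2t$ sources. Each of them shares a neighbour with at most $\Delta(\Delta-1)<\Delta^2$ others, so we can choose $t$ suitable sources greedily.
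\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $\mathcal B$ be given by Lemma~\ref{lem:good}. Assign each $z\in Z$ to a cylinder as in that lemma, and let $Z_B$ be the set of vertices assigned to $B\in\mathcal B$. We consider the cylinders $B$ with $Z_B\ne\emptyset$ in turn. For each of them we find one tile, on $K|Z_B|$ vertices, that contains $Z_B$.

Let $B=U_1\times\dots\times U_h$ be the current cylinder, and let $Q'$ be the union of $Q$ and the tiles found so far. Put $n=K|Z_B|$ and $J=F_n^\theta$, and fix a levelling $\ell$ of $J$. By assumption, $n\le\eta|Y_i|$ and $|Q'\cap Y_i|\le\eta|Y_i|$ for all $i$. By Proposition~\ref{prop:sources}, $J$ has a set $S$ of $|Z_B|$ sources with pairwise disjoint neighbourhoods. Fix a bijection $\psi_0\colon S\to Z_B$.

Each $v\in V(J)\setminus S$ has at most one neighbour in $S$. If it has none, let $T_v=U_{\ell(v)}$. If it has the neighbour $s\in S$, let
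\[
T_v=\{y\in U_{\ell(v)}:(\psi_0(s),y)\text{ has type }\theta\}.
\]
In both cases $|T_v|\ge d|U_{\ell(v)}|$. By Lemma~\ref{lem:embed}, there is a $\theta$-embedding $\psi$ of $J-S$ with $\psi(v)\in T_v\setminus Q'$ for all $v$. Every edge of $J$ that meets $S$ is directed from $S$ to $V(J)\setminus S$. Hence $\psi$ and $\psi_0$ together form a $\theta$-embedding of $J$, and its image is the required tile.
\end{proof}

\section{Proof of Lemma~\ref{lem:flex}}\label{sec:flex}

We use the following robustly matchable bipartite graphs.

\begin{lemma}[Montgomery~\cite{Mont}]\label{lem:template}
There is $m_0\in\mathbb N$ such that, for every $m\ge m_0$, there is a bipartite graph $H_m$ of maximum degree at most $100$ with the following properties. Its vertex classes are $S$ and $Y\cup X$, where $Y$ and $X$ are disjoint, $|S|=3m$ and $|Y|=|X|=2m$. For every $X''\subseteq X$ with $|X''|=m$, it has a perfect matching between $S$ and $Y\cup X''$.
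\end{lemma}

Let $F$ be a digraph with an independent set $S$ of size $3m$, where $m\ge m_0$. Identify $S$ with the corresponding class of $H_m$. We form a digraph $F^+$ from $F-S$ by adding the vertices of $Y\cup X$ as follows. For each edge $su$ of $H_m$ with $s\in S$, we add the edge $uw$ whenever $sw$ is an edge of $F$, and the edge $wu$ whenever $ws$ is an edge of $F$. For an undirected graph $F$, we define $F^+$ in the same way.

\begin{proposition}\label{prop:plus}
We have $v(F^+)=v(F)+m$, and the maximum degree of $F^+$ is at most $100$ times that of $F$. For every $X''\subseteq X$ with $|X''|=m$, the vertex set $V(F^+)\setminus(X\setminus X'')$ is spanned by a copy of $F$ in $F^+$.
\end{proposition}

\begin{proof}
We have replaced $3m$ vertices by $4m$. Each new vertex inherits the edges of at most $100$ vertices of $S$, and each edge at a vertex of $S$ is inherited by at most $100$ new vertices. This gives the degree bound. For the last statement, take a perfect matching between $S$ and $Y\cup X''$ in $H_m$, and replace each vertex of $S$ by its partner.
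\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flex}]
Let $m=\lfloor|W|/(4h\lambda)\rfloor$, so $m\ge m_0+\lambda$ and $2m\ge|W|/(4h\lambda)$. Let $F=F_{3hm}$ and fix a levelling of $F$. Some level contains a set $S$ of $3m$ vertices, and this set is independent. Form $F^+$ using $S$. Placing all new vertices on the level of $S$ gives a levelling of $F^+$. Thus $F^+\in\D(100\Delta,h)$ and $v(F^+)\le4hm$. By Lemma~\ref{lem:ramsey}, $W$ contains a monochromatic copy of $F^+$. Let $A$ be its vertex set, and identify $X$ with its image in $A$.

Let $X'\subseteq X$ with $|X'|\le m$. We first cover exactly $m-|X'|$ vertices of $X\setminus X'$ by disjoint tiles. At least $m$ vertices of $X\setminus X'$ are uncovered throughout this process. So Lemma~\ref{lem:ramsey} always provides a further tile of any prescribed order up to $\lfloor m/\lambda\rfloor\ge m/(2\lambda)$. Hence at most $2\lambda$ tiles are needed.

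The set $X''$ of vertices of $X\setminus X'$ that remain uncovered has size $m$. By Proposition~\ref{prop:plus}, the uncovered part of $A\setminus X'$ is spanned by a monochromatic copy of $F$. This is the last tile.
\end{proof}

\section{Antidirected cycles}\label{sec:anti}

For antidirected cycles in tournaments, one absorber is enough and no regularity is required. The proof combines Proposition~\ref{prop:plus} with the covering argument of~\cite{EGP}. We use three known results.

\begin{theorem}[Erd\H{o}s and Gallai~\cite{EG}]\label{thm:EG}
Let $k\ge3$. Every graph with $n$ vertices and more than $(k-1)(n-1)/2$ edges contains a cycle of length at least $k$.
\end{theorem}

\begin{theorem}[Fox and Sudakov~\cite{FS}]\label{thm:FS}
Let $\gamma>0$ and let $H$ be a bipartite graph with maximum degree at most $k$, where $k\ge1$. Every graph with $n\ge32k\gamma^{-k}v(H)$ vertices and at least $\gamma\binom n2$ edges contains $H$.
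\end{theorem}

\begin{theorem}[P\'osa~\cite{Posa}]\label{thm:Posa}
Every graph with independence number $a$ can be partitioned into at most $a$ cycles, edges and vertices.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
Let $T$ be an $r$-edge-coloured tournament on $N$ vertices. In this proof, a \emph{piece} is a monochromatic antidirected cycle in $T$.

Let $W$ be a set of $n$ vertices. Some colour appears on at least $\frac1r\binom n2$ edges inside $W$. By considering a random bipartition of $W$, we find at least $\frac1{4r}\binom n2$ edges of this colour that are all directed from one side to the other. Let $G_W$ be the undirected graph that they form on $W$. Every cycle in $G_W$ is a piece. If $n>8r$, then Theorem~\ref{thm:EG} gives such a cycle of length at least $n/(4r)$. Arguing as in Proposition~\ref{prop:greedy}, we obtain the following.
\begin{itemize}
\item[(a)] For $0<\rho<1$, all but at most $\rho|W|$ vertices of any set $W$ can be covered by at most $4r\ln(1/\rho)+8r+1$ disjoint pieces inside $W$.
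\end{itemize}
Theorem~\ref{thm:FS} with $k=2$ and $\gamma=1/(4r)$ gives pieces of prescribed order.
\begin{itemize}
\item[(b)] Every set $W$ contains a piece of each even order between $2$ and $|W|/(1024r^2)$.
\end{itemize}

Let $\Lambda=44800(4r)^{200}$ and $m=\lfloor N/\Lambda\rfloor$. If $m<m_0+4096r^2$, then $\ln N=O(\ln(2r))$, and we are done by~(a) with $\rho=1/(2N)$. So assume that $m\ge m_0+4096r^2$.

\smallskip
\noindent\textbf{Step 1: Reserving the absorber.}
Let $F$ be the undirected cycle of length $6m$, and form $F^+$ using one of its two vertex classes as $S$. Then $F^+$ is bipartite, with $7m$ vertices and maximum degree at most $200$. Since $N\ge\Lambda m$, Theorem~\ref{thm:FS} gives a copy of $F^+$ in $G_{V(T)}$. Let $A$ be its vertex set, and identify $X$ with its image in $A$.

We claim that $A\setminus X'$ can be partitioned into $O(r^2)$ pieces whenever $X'\subseteq X$ and $|X'|\le m$. By~(b), any $m$ vertices contain a piece of each even order up to some even number that is at least $m/(2048r^2)$. So we can cover exactly $m-|X'|$ vertices of $X\setminus X'$ by at most $2048r^2+2$ disjoint pieces, one of which may be a single vertex. By Proposition~\ref{prop:plus}, the rest of $A\setminus X'$ is spanned by a cycle of $G_{V(T)}$. This proves the claim.

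\smallskip
\noindent\textbf{Step 2: Covering the other vertices.}
Apply~(a) to $V(T)\setminus A$ with $\rho=1/(32r^2\Lambda)$. This uses $O(r\ln(2r))$ pieces. As $m\ge N/(2\Lambda)$, it leaves a set $Z$ with $|Z|\le m/(16r^2)$.

Define types as in Section~\ref{sec:main}, and let $N_\theta(z)$ be the set of $x\in X$ such that $(z,x)$ has type $\theta$. Since $|X|=2m$, we can partition $Z$ into sets $Z_\theta$, for $\theta\in\Theta$, so that $|N_\theta(z)|\ge m/r$ for all $z\in Z_\theta$. Let $\Gamma_\theta$ be the graph on $Z_\theta$ in which $z$ and $z'$ are adjacent if $|N_\theta(z)\cap N_\theta(z')|\ge m/(16r^2)$. If $4r$ vertices were independent in $\Gamma_\theta$, then the union of their sets $N_\theta(z)$ would have size at least
\[
4m-\binom{4r}2\frac m{16r^2}>2m=|X|,
\]
which is impossible. By Theorem~\ref{thm:Posa}, each $\Gamma_\theta$ can be partitioned into fewer than $4r$ cycles, edges and vertices.

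Regard each of these edges as a cycle of length two. On every cycle, insert a vertex of $N_\theta(z)\cap N_\theta(z')$ between each two consecutive vertices $z,z'$. At most $|Z|\le m/(16r^2)$ vertices are inserted over all $\theta$, so they can be chosen greedily to be distinct. Each resulting cycle is monochromatic, and its vertices in $Z$ are all sources or all sinks. Hence it is a piece.

We have covered $Z$ by fewer than $8r^2$ disjoint pieces, using a set $X'$ of at most $m$ vertices of $X$. Applying the claim from Step~1 to $X'$ completes the partition.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have shown that bounded degree and bounded height guarantee monochromatic tilings of bounded size. For connected digraphs, the dependence on the height cannot be removed. The colouring below is the standard one for bounding monochromatic directed paths; see~\cite{Chv,BLS}.

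\begin{proposition}\label{prop:lower}
Let $r\ge2$ and $h\ge1$. Let $\F$ be a sequence such that, for all sufficiently large $n$, the digraph $F_n$ is connected and has height greater than $h$. Then $\tau_r(\F)\ge h^{r-1}$.
\end{proposition}

\begin{proof}
Suppose that the assumption holds for all $n>N$. Let $T$ be the transitive tournament on $[h]^{r-1}\times[N]$ whose edges are directed according to the lexicographic order. Give an edge colour $i$ if its ends first differ in coordinate $i$.

For $i<r$, the $i$th coordinate increases along every edge of colour $i$, so this colour class has height at most $h$. Each component of colour $r$ has $N$ vertices. Hence $T$ contains no monochromatic copy of $F_n$ with $n>N$. As $T$ has $h^{r-1}N$ vertices, every monochromatic $\F$-tiling has size at least $h^{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
If the heights are bounded, then $\tau_r(\F)$ is finite by Theorem~\ref{thm:main} with $\alpha=1$. Suppose that they are not. Since $\F$ is nested, the height of $F_n$ is non-decreasing in $n$. So Proposition~\ref{prop:lower} applies for every $h$, and $\tau_r(\F)=\infty$.
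\end{proof}

Some restriction on the degrees is needed as well, even for one colour. Out-stars have height $2$, and in a partition into out-stars the centres form a dominating set. Erd\H{o}s~\cite{Erd} showed that there are tournaments with arbitrarily large domination number. By contrast, every $r$-edge-coloured complete graph can be partitioned into at most $r$ monochromatic stars.

Our results leave the quantitative problem open. The bound in Theorem~\ref{thm:main} is doubly exponential in a polynomial of $h$, whereas the bound in Proposition~\ref{prop:lower} is polynomial. In view of the Ramsey bound of Buci\'c, Letzter and Sudakov~\cite{BLS}, we expect the latter to be essentially correct for paths.

\begin{conjecture}
For fixed $r\ge2$, every sequence $\F$ of oriented paths of height at most $h$ satisfies $\tau_r(\F)\le h^{r-1+o(1)}$ as $h\to\infty$.
\end{conjecture}

Theorem~\ref{thm:iff} does not extend to $r=1$, as powers of directed paths show~\cite{GKS}. It would be interesting to characterise the nested bounded-degree sequences with $\tau_1(\F)<\infty$. Finally, the Gallai--Milgram theorem and the case $r=1$ of Theorem~\ref{thm:main} establish the two extremes of the following statement.

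\begin{conjecture}
For every $\alpha\in\mathbb N$ there is $C$ such that, for every sequence $\F$ of oriented paths, every digraph with independence number at most $\alpha$ can be partitioned into at most $C$ copies of members of $\F$.
\end{conjecture}

\end{document}
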